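\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\dl}{\mathfrak d}
\newcommand{\ol}{\overline}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\Gm}{\mathbf G_{\mathbf m}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Vor}{\mathrm{Vor}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Voronoi tilings, toric arrangements and shortest paths}
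\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini and Esteves attach an arrangement of toric varieties to a graph with edge lengths and a twisting. They prove that it has four descriptions: by gluing along a Voronoi tiling, by torus orbits, by equations, and as the limit of a torus. We give a short proof of all four. Each affine chart of their degeneration is encoded by a weighted directed graph, and flows of minimum weight give a basis of its coordinate ring. The descriptions are read off from this basis. It also shows that the family is flat and that the equations define a reduced scheme.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a new proof of the main results of the paper \cite{AE2} by Amini and Esteves. That paper turns the tilings of \cite{AE1} into schemes, which serve in \cite{AE3} to parametrize limits of line bundles on nodal curves. We first recall the results, and then explain the proof and its sources.

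\subsection{Toric arrangements}
Let $G=(V,E)$ be a connected graph with integer edge lengths $\ell$ and a twisting $\m$. These data determine a tiling of a real vector space of dimension $|V|-1$ by Voronoi cells of subgraphs of $G$. Together with two characters $a$ and $b$, they also determine a subscheme $Y=Y^{a,b}_{\ell,\m}$ of a product $\bR$ of infinite chains of projective lines. The torus $T=\Gm^V/\Gm$ acts on $Y$. Amini and Esteves prove the following.

\begin{itemize}
\item The components of $Y$, which are defined by one equation for each cycle of a subgraph, are the toric varieties of the tiles \cite[Thm.~3.10]{AE2}.
\item The components meet as the tiles do \cite[Thm.~4.2, Cor.~4.3, Thm.~4.4]{AE2}.
\item $Y$ is the union of the orbits of explicit points \cite[Thm.~5.3, Cor.~5.4]{AE2}.
\item Explicit binomial equations define $Y$ as a subset of $\bR$ \cite[Thm.~6.3]{AE2}.
\item $Y$ is the special fiber of an equivariant degeneration $\fY$ of $T$ \cite[Thm.~7.2]{AE2}.
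\end{itemize}

Theorem~\ref{thm:main} contains all five statements. It adds that the equations define $Y$ as a reduced scheme, and it includes the flatness of $\fY$, which is announced in the introduction of \cite{AE2}. One exponent in the definition of $\fY$ needs a change of sign; see Remark~\ref{rem:sign}.

\subsection{Shortest paths}
In \cite{AE2} the five statements are proved in the order above, by separate arguments. These rely on the face structure and the intersections of the tiles, worked out in \cite{AE1}. They also use two existence results for integral cochains, each with its own induction \cite[Prop.~3.9, Lem.~6.8]{AE2}, and several case analyses of rounding.

We start from the other end, and compute the coordinate rings of $\fY$ directly. A chart has one coordinate for each oriented edge, so a monomial is a flow. The equations say that pushing a flow around a cycle changes the monomial by a power of the parameter $t$. Hence the flows of minimum weight give a basis of the ring (Proposition~\ref{prop:ring}). The only combinatorial tool needed is the length of a shortest path. The components, the orbits and the equations of $Y$ are all visible in this basis. To compare with the tiling we use one monotonicity inequality (Proposition~\ref{prop:tiles}).

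No result of \cite{AE1,AE2,AE3} is used. From toric geometry we take only the construction of a toric variety from a fan, and the description of its orbits.

\subsection{Earlier work}
The objects studied here, and the five statements, are due to Amini and Esteves. Two of our steps have counterparts in their proofs: flows are decomposed into cycles in \cite[Prop.~3.11]{AE2}, and the equations are restricted to a product of lines in \cite[Claim~6.4]{AE2}.

The first statement also follows from the work of Bayer, Popescu and Sturmfels on unimodular Lawrence ideals \cite[Thm.~1.2 and \S2]{BPS}. Our rewriting of monomials is a form of Gr\"obner reduction by the circuits of a unimodular matrix \cite[Prop.~8.11]{Stu}. Lemma~\ref{lem:pot}, and its use to certify that a flow has minimum weight, are classical; see \cite[Chs.~8 and~12]{Sch}.

The rings we find are those of Mumford's toric schemes over a discrete valuation ring \cite[Ch.~IV, \S3]{KKMS}; see also \cite[\S\S6--7]{Gub}. The polyhedral decomposition involved comes from a periodic hyperplane arrangement. Such arrangements appear in \cite{BPS}, and Engel, de Gaay Fortman and Schreieder study the associated degenerations of abelian varieties \cite[\S4]{EGS}. The duality between affine arrangements and tilings by zonotopes, which lies behind Proposition~\ref{prop:tiles}, is well known; see for instance \cite{AP}. The contribution of this note is the direct identification of the equations of \cite{AE2} with a presentation of Mumford's rings, and the deduction of all five statements from it.

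\subsection{Organization}
Section~\ref{sec:tiles} treats the tiles. Section~\ref{sec:statement} defines $Y$ and $\fY$ and states the theorem. Section~\ref{sec:charts} computes the charts of $\fY$. We deduce the equations and the components of $Y$ in Section~\ref{sec:special}, and the orbits and the gluing in Section~\ref{sec:orbits}.

\section{Voronoi tiles associated to graphs}\label{sec:tiles}

Throughout, $G=(V,E)$ is a finite connected loopless graph, possibly with multiple edges. We orient each edge once and for all, and let $\E=E\sqcup\{\ol e\mid e\in E\}$ be the set of edges with both orientations. We write $e=uv$ if $e\in\E$ goes from $u$ to $v$. In this case we put $\partial e:=\chi_v-\chi_u\in\Z^V$, where $\chi$ denotes a characteristic function, and $dx(e):=x(v)-x(u)$ for $x\in\R^V$. The adjoint of $d\colon\R^V\to\R^E$ is given by $d^*\xi=\sum_{e\in E}\xi_e\,\partial e$. Set
\[
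H^1(G,\Z):=\Z^E\cap\ker d^*,\qquad M:=d^*(\Z^E),\qquad N:=\Z^V/\Z\chi_V.
\]
We view an oriented cycle of $G$ as an element of $H^1(G,\Z)$ with entries $0,\pm1$. As $G$ is connected, $M$ consists of the integer vectors with sum zero, so it is dual to $N$. It is the character lattice of $T:=\Gm^V/\Gm$. We write $c^D$ for the character given by $D\in M$.

Fix lengths $\ell\in\Z_{>0}^E$ and a twisting $\m\in\Z^E$. For $x\in N_\R$ and $e\in E$, put
\[
\theta_e(x):=\frac{dx(e)+\m_e}{\ell_e}\qquad\text{and}\qquad
\dl_x(e):=\frac{\lfloor\theta_e(x)\rfloor+\lceil\theta_e(x)\rceil}{2}.
\]
For $f\in N$ and a positive integer $n$, the cochains $\dl^\m_f$ and $\dl^{\m,n}_f$ of \cite{AE2} are $\dl_f$ and $\dl_{f/n}$. Let $G_x$ be the spanning subgraph formed by the edges with $\theta_e(x)\in\Z$, and let
\[
\cF:=\{x\in N_\R\mid G_x\text{ is connected}\}.
\]
Since $dx$ is integral on the edges of $G_x$, we have $\cF\subseteq N$.

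For $r\in\R$, let $I(r):=[\lceil r\rceil-\frac12,\lfloor r\rfloor+\frac12]$. This is the unit interval centered at $r$ if $r\in\Z$, and the point $\lfloor r\rfloor+\frac12$ otherwise. Note that
\begin{equation}\label{eq:mono}
r<r'\quad\Longrightarrow\quad\max I(r)\le\min I(r').
\end{equation}
Define
\[
\square_x:=\prod_{e\in E}I(\theta_e(x))\subset\R^E\qquad\text{and}\qquad\Vor(x):=d^*(\square_x)\subseteq M_\R.
\]
The \emph{tiles} of the mixed Voronoi tiling of \cite[\S2]{AE2} are the polytopes $\Vor(f)$ for $f\in\cF$.

\begin{prop}\label{prop:tiles}
Let $x,x',h\in N_\R$.
\begin{enumerate}
\item For small $\epsilon>0$, the face of $\Vor(x)$ on which $h$ is maximal is $\Vor(x+\epsilon h)$. For $f\in\cF$, the normal fan $\Sigma_f$ of $\Vor(f)$ is cut out by the hyperplanes $\{h\mid dh(e)=0\}$, where $e$ runs through the edges of $G_f$.
\item $\Vor(x)$ meets $\Vor(x')$ if and only if $\square_x$ meets $\square_{x'}$. In that case, for each $x''=x+\epsilon(x'-x)$ with $0<\epsilon<1$,
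\[
\square_x\cap\square_{x'}=\square_{x''}\qquad\text{and}\qquad\Vor(x)\cap\Vor(x')=\Vor(x'').
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The preimage in $\square_x$ of the face in question is the face on which $dh$ is maximal. To obtain it, replace $I(\theta_e(x))$ by its maximum if $dh(e)>0$, and by its minimum if $dh(e)<0$. The result is $\square_{x+\epsilon h}$. It records exactly the signs of $dh$ on the edges of $G_x$, which gives the normal fan.

(2) Let $\xi\in\square_x$ and $\xi'\in\square_{x'}$ satisfy $d^*\xi=d^*\xi'$. Then
\[
0=\langle\xi-\xi',dx-dx'\rangle=\sum_{e\in E}\ell_e\,(\xi_e-\xi'_e)\bigl(\theta_e(x)-\theta_e(x')\bigr).
\]
Each term is nonnegative by \eqref{eq:mono}. So for each $e$ we have $\xi_e=\xi'_e$ or $\theta_e(x)=\theta_e(x')$, and either way $\xi_e\in I(\theta_e(x'))$. This proves that $\Vor(x)\cap\Vor(x')=d^*(\square_x\cap\square_{x'})$. Finally, if $r<r''<r'$ and $I(r)$ meets $I(r')$, then \eqref{eq:mono} forces $I(r)\cap I(r')=I(r'')$. Apply this to each edge with $\theta_e(x)\ne\theta_e(x')$.
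\end{proof}

The \emph{toric variety of the tile} $\Vor(f)$ is that of the fan $\Sigma_f$, with torus $T$. For $\ell=1$, $\m=0$ and $f=0$, we denote it by $\bP_G$.

\begin{remark}
In \cite{AE2}, $\bP_G$ is defined from the Voronoi cell of the origin for the cut lattice $F_\Z:=d(N)$. The map $d^*$ identifies that cell with our $\Vor(0)$. Indeed, a point $\xi\in d(N_\R)$ is in the Voronoi cell if and only if $2\langle\xi,dh\rangle\le\sum_e dh(e)^2$ for all $h\in N$. On the other hand, $d^*\xi\in\Vor(0)$ if and only if $2\langle\xi,dh\rangle\le\sum_e|dh(e)|$ for all $h\in N_\R$. The second condition clearly implies the first. The two inequalities agree for characteristic functions, and this gives the converse, because there is no cancellation in $dh=\int_\R d\chi_{\{h>r\}}\,dr$.

As for lattices, $F_\Z\simeq N$ is the lattice of one-parameter subgroups. The monomials are indexed by its dual $M$, the quotient of $\Z^E$ that appears in \cite[Prop.~3.5]{AE2}.
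\end{remark}

\section{Toric tilings and their degenerations}\label{sec:statement}

In this section we recall the constructions of \cite{AE2} and state the theorem. Let $\kappa$ be an algebraically closed field, $\cO:=\kappa[[t]]$ and $K:=\kappa((t))$. Fix characters $a\colon\Z^E\to\kappa^*$ and $b\colon H^1(G,\Z)\to\kappa^*$, and extend $b$ to $\Z^E$. Their values on the standard basis are denoted $a_e$ and $b_e$.

\subsection{The ambient space}
For $e\in E$ and $i\in\Z$, let $\bP_{e,i}$ be a projective line with coordinate $z_{e,i}=X_{e,i}/X_{\ol e,i}$. The chain $\bR_e$ is obtained by joining $0\in\bP_{e,i}$ to $\infty\in\bP_{e,i+1}$ in a node, denoted $\bP_{e,i+1/2}$, for each $i$. We extend $z_{e,i}$ to $\bR_e$ by $\infty$ on the lines of smaller index and by $0$ on those of larger index.

Put $\bR:=\prod_{e\in E}\bR_e$. For $\alpha\in(\frac12\Z)^E$, let $\bP_\alpha:=\prod_e\bP_{e,\alpha_e}$, and let $\bP^*_\alpha$ be the open subset obtained by removing $0$ and $\infty$ from each factor that is a line. The $\bP^*_\alpha$ form a partition of $\bR$. An element $c\in T$ acts on $\bR$ by multiplying $z_{e,i}$ by $c^{\partial e}$.

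An equation between Laurent monomials in $t$ and the $z_{e,i}$ always stands for the binomial equation in $t$ and the homogeneous coordinates obtained by clearing denominators.

\subsection{The toric tiling}
For $x\in N_\R$, let $Y_x\subseteq\bP_{\dl_x}$ be the subscheme defined by
\begin{equation}\label{eq:cycle}
\prod_{e\in E(G_x)}z_{e,\dl_x(e)}^{\gamma_e}=\prod_{e\in E(G_x)}\bigl(b_ea_e^{\dl_x(e)}\bigr)^{\gamma_e}\qquad\text{for all oriented cycles $\gamma$ of $G_x$.}
\end{equation}
It is $T$-invariant. It contains the point $p_x\in\bP^*_{\dl_x}$ with coordinates $z_{e,\dl_x(e)}=b_ea_e^{\dl_x(e)}$ for $e\in E(G_x)$. In \cite{AE2}, $Y_f$ is denoted $\bP^{a,b}_{\ell,\m,f}$ and $p_{f/n}$ is denoted $p^n_f$. The \emph{toric tiling} is the union
\[
Y=Y^{a,b}_{\ell,\m}:=\bigcup_{f\in\cF}Y_f\subseteq\bR,
\]
with its reduced structure.

\subsection{The family}
The equations
\begin{equation}\label{eq:chain}
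z_{e,i}=(a_e^{-1}t^{\ell_e})^{j-i}\,z_{e,j}\qquad(i<j)
\end{equation}
define the usual degeneration $\fX_e$ of $\Gm$ to $\bR_e$ over $\cO$. It is covered by the charts $\Spec\cO[y,y']/(yy'-a_e^{-1}t^{\ell_e})$, one for each $i$, where $y=z_{e,i}$ and $y'=1/z_{e,i+1}$. On such a chart, \eqref{eq:chain} determines the remaining coordinates.

Let $\fX$ be the product of the $\fX_e$ over $\cO$. Let $\fY\subseteq\fX$ be the subscheme defined by the following equations, for all $\gamma\in H^1(G,\Z)$ and $\alpha\in\Z^E$:
\begin{equation}\label{eq:family}
\prod_{e\in E}z_{e,\alpha_e}^{\gamma_e}=t^{s(\gamma,\alpha)}\prod_{e\in E}(b_ea_e^{\alpha_e})^{\gamma_e},\qquad\text{where }s(\gamma,\alpha):=\sum_{e\in E}\gamma_e(\m_e-\ell_e\alpha_e).
\end{equation}
The torus $T$ acts on $\fX$ by the same formula as on $\bR$. It preserves $\fY$ because $d^*\gamma=0$. The special fiber $\fY_0\subseteq\bR$ is defined by clearing denominators in \eqref{eq:family} and then setting $t=0$. The resulting equations are exactly those of the scheme $Y_{\mathfrak z}$ in \cite[Thm.~6.3]{AE2}. The three cases listed there correspond to the sign of $s(\gamma,\alpha)$.

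\begin{remark}\label{rem:sign}
In \cite[\S7.2]{AE2}, Equation~\eqref{eq:chain} is printed with $a_e$ in place of $a_e^{-1}$. This makes no difference to the special fiber. However, if $e$ lies on a cycle, comparing \eqref{eq:family} for two consecutive values of $\alpha_e$ gives $z_{e,i}=a_e^{-1}t^{\ell_e}z_{e,i+1}$ on the generic fiber. So the printed family has empty generic fiber unless $a_e^2=1$ for all such $e$. When that condition holds, the printed family is ours for the character $a^{-1}$.
\end{remark}

\begin{thm}\label{thm:main}
With the notation above, the following statements hold.
\begin{enumerate}
\item \emph{(Degeneration.)} $\fY$ is flat over $\cO$. Its generic fiber is equivariantly isomorphic to $T_K$, on which $T$ acts by translation.
\item \emph{(Equations.)} $\fY_0=Y$ as schemes, and $Y\cap\bP_{\dl_x}=Y_x$ for each $x\in N_\R$.
\item \emph{(Components.)} For $f\in\cF$, the map $c\mapsto c\cdot p_f$ extends to an isomorphism from the toric variety of $\Vor(f)$ to $Y_f$. In particular, $c\mapsto(c^{\partial e})_{e\in E}$ extends to an isomorphism from $\bP_G$ to the subscheme of $(\bP^1)^E$ defined by $\prod_ez_e^{\gamma_e}=1$ for all oriented cycles $\gamma$ of $G$.
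\item \emph{(Orbits.)} $Y$ is the union of the orbits of the points $p_{f/n}$, for $f\in N$ and $n\ge1$. A stratum $\bP^*_\alpha$ meets $Y$ if and only if $\alpha=\dl_{f/n}$ for some such $f$ and $n$. In that case $\bP^*_\alpha\cap Y$ is a single orbit, which is dense in $\bP_\alpha\cap Y$.
\item \emph{(Gluing.)} Let $f,g\in\cF$. Then $\bP_{\dl_f}$ meets $\bP_{\dl_g}$ if and only if $\Vor(f)$ meets $\Vor(g)$. In that case
\[
Y_f\cap Y_g=Y_f\cap\bP_{\dl_g}=Y_g\cap\bP_{\dl_f},
\]
and in both $Y_f$ and $Y_g$ this is the orbit closure attached to the common face $\Vor(f)\cap\Vor(g)$. It is naturally isomorphic to $\prod_Z\bP_Z$, where $Z$ runs through the components of the spanning subgraph formed by the edges with $\dl_f(e)=\dl_g(e)\in\Z$.
\end{enumerate}
\end{thm}

Together, (3) and (5) say that $Y$ is the toric arrangement associated to the tiling.

The substitution $z_{e,i}=b_ea_e^i\,z'_{e,i}$ commutes with $T$ and preserves the strata of $\bR$. It removes $a$ and $b$ from \eqref{eq:cycle}, \eqref{eq:chain}, \eqref{eq:family} and from the coordinates of $p_x$. \emph{We therefore assume from now on that $a$ and $b$ are trivial.}

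\section{Mixed toric tilings I: Charts of the degeneration}\label{sec:charts}

In this section we compute the coordinate rings of $\fY$ and prove Theorem~\ref{thm:main}(1).

\subsection{The generic fiber}\label{sec:generic}
The generic fiber of $\fX$ is a torus with coordinates $\zeta_e:=t^{i\ell_e-\m_e}z_{e,i}$ for $e\in E$. These do not depend on $i$, by \eqref{eq:chain}. Equations~\eqref{eq:family} now read $\zeta^\gamma=1$ for $\gamma\in H^1(G,\Z)$. Since $d^*$ identifies $\Z^E/H^1(G,\Z)$ with $M$, we obtain an equivariant identification
\[
\fY_K=\Spec K[M]=T_K,\qquad\zeta_e=c^{\partial e}.
\]

\subsection{Charts and weighted graphs}
Fix $\beta\in\Z^E$. For $e\in E$, put
\[
y_e:=z_{e,\beta_e},\qquad y_{\ol e}:=1/z_{e,\beta_e+1},\qquad w_e:=\m_e-\ell_e\beta_e,\qquad w_{\ol e}:=\ell_e-w_e.
\]
As $\beta$ varies, the charts
\[
U:=\Spec\cO[y_e\mid e\in\E]\big/(y_ey_{\ol e}-t^{\ell_e}\mid e\in E)
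\]
cover $\fX$. Let $A$ be the coordinate ring of $\fY\cap U$. Restriction to the generic fiber is the homomorphism
\begin{equation}\label{eq:restr}
A\longrightarrow K[M],\qquad y_e\longmapsto t^{w_e}c^{\partial e}\quad(e\in\E).
\end{equation}
For $e\in\E$ and $x\in N_\R$, let $\lambda_e(x):=w_e+dx(e)$. We attach to the chart the set
\begin{align*}
\Delta&:=\{x\in N_\R\mid\lambda_e(x)\ge0\text{ for all }e\in\E\}\\
&\phantom{:}=\{x\in N_\R\mid\beta_e\le\theta_e(x)\le\beta_e+1\text{ for all }e\in E\}.
\end{align*}
It is bounded because $G$ is connected, so it is a polytope, possibly empty.

Let $\Gamma$ be the directed graph with vertex set $V$, arc set $\E$ and weights $w$. A \emph{flow} is a vector $\eta\in\Z_{\ge0}^\E$. It has a boundary $\partial\eta:=\sum\eta_e\partial e$, a weight $w(\eta):=\sum\eta_ew_e$ and a monomial $y^\eta$. For every $x\in N_\R$,
\begin{equation}\label{eq:slack}
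w(\eta)+\langle\partial\eta,x\rangle=\sum_{e\in\E}\eta_e\lambda_e(x).
\end{equation}

A \emph{circuit} $C$ is a closed path in $\Gamma$, without repeated vertices or arcs, in which arcs may be traversed in either direction. Let $C^+$ and $C^-$ be the sets of arcs traversed forwards and backwards. We view them as flows with entries $0$ and $1$. They have the same boundary. Put $w(C):=w(C^+)-w(C^-)$. The following \emph{circuit relations} hold in $A$:
\begin{equation}\label{eq:circuit}
y^{C^+}=t^{w(C)}\,y^{C^-}\qquad\text{for each circuit $C$ with $w(C)\ge0$.}
\end{equation}
Indeed, if $C$ consists of two arcs $e$ and $\ol e$, this is the relation $y_ey_{\ol e}=t^{\ell_e}$. Otherwise $C$ runs along an oriented cycle $\gamma$ of $G$. The relation is then \eqref{eq:family}, with $\alpha_e=\beta_e+1$ if $C$ uses the arc $\ol e$, and $\alpha_e=\beta_e$ if it does not.

\subsection{The coordinate ring}
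We need one classical fact.

\begin{lemma}\label{lem:pot}
Suppose a finite directed graph with weights $w$ has no directed cycle of negative weight. Then there is a real function $x$ on its vertices such that $w_e+x(v)-x(u)\ge0$ for every arc $e=uv$.
\end{lemma}

\begin{proof}
Let $x(u)$ be the least weight of a directed walk starting at $u$, the empty walk included. It exists because deleting a cycle from a walk does not increase the weight. Then $x(u)\le w_e+x(v)$ for every arc $e=uv$.
\end{proof}

\begin{prop}\label{prop:ring}
If $\Delta$ is empty, then $t$ is a unit in $A$. Otherwise, \eqref{eq:restr} identifies $A$ with the free $\cO$-submodule of $K[M]$ with basis
\[
q_D:=t^{\mu(D)}c^D\quad(D\in M),\qquad\text{where }\mu(D):=-\min_{x\in\Delta}\langle D,x\rangle.
\]
In this case each $q_D$ is a monomial in the $y_e$, and $A$ is the quotient of $\cO[y_e\mid e\in\E]$ by the circuit relations.
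\end{prop}

\begin{proof}
If $\Delta$ is empty, Lemma~\ref{lem:pot} gives a directed cycle of negative weight in $\Gamma$. Traversed backwards, it is a circuit $C$ with $C^+=\emptyset$ and $w(C)>0$. Its relation is $1=t^{w(C)}y^{C^-}$, so $t$ is a unit.

Suppose now that $\Delta\ne\emptyset$, and let $D\in M$. There are flows with boundary $D$, since the $\partial e$ generate $M$ and $\partial\ol e=-\partial e$. By \eqref{eq:slack}, their weights are integers bounded below by $\mu(D)$. Choose one of minimum weight, $\rho=\rho_D$. Then
\begin{equation}\label{eq:opt}
w(C)\ge0\qquad\text{for each circuit $C$ with $C^-\subseteq\supp\rho$,}
\end{equation}
because $\rho+C^+-C^-$ is another flow with boundary $D$. We use this twice.

\smallskip
\emph{First, $w(\rho)=\mu(D)$.} For each arc $e\in\supp\rho$, add to $\Gamma$ a new arc in the opposite direction, with weight $-w_e$. A directed cycle of the enlarged graph is either a circuit as in \eqref{eq:opt}, or an arc followed by its new opposite, which has weight zero. So Lemma~\ref{lem:pot} applies. It gives $x\in\Delta$ with $\lambda_e(x)=0$ for all $e\in\supp\rho$. By \eqref{eq:slack}, $w(\rho)=-\langle D,x\rangle\le\mu(D)$, and so equality holds.

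\smallskip
\emph{Second, for each flow $\eta$ with boundary $D$, the circuit relations imply that $y^\eta=t^ky^\rho$ for some $k\ge0$.} Suppose $\eta\ne\rho$. Keep the arcs on which $\eta>\rho$, reverse those on which $\eta<\rho$, and delete the others. Since $\partial\eta=\partial\rho$, each vertex with an incoming arc has an outgoing arc, so the resulting graph has a directed cycle. This is a circuit $C$ of $\Gamma$ with $\eta>\rho$ on $C^+$ and $\eta<\rho$ on $C^-$. By \eqref{eq:opt}, $w(C)\ge0$. Thus \eqref{eq:circuit} gives $y^\eta=t^{w(C)}y^{\eta'}$ for the flow $\eta':=\eta-C^++C^-$. We conclude by induction on $\sum_e|\eta_e-\rho_e|$, which is smaller for $\eta'$.

\smallskip
Let $A'$ be the quotient of $\cO[y_e\mid e\in\E]$ by the circuit relations, and consider the maps $A'\twoheadrightarrow A\to K[M]$. By the second point, the monomials $y^{\rho_D}$ span $A'$ over $\cO$. By the first, their images in $K[M]$ are the $q_D$, which are linearly independent. So the composition is injective, and all the assertions follow.
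\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Each ring $A$ is a $K$-algebra or a free $\cO$-module, hence is flat over $\cO$. The generic fiber was identified in Subsection~\ref{sec:generic}.
\end{proof}

\section{Mixed toric tilings II: Equations and components}\label{sec:special}

We now set $t=0$, keeping the notation for the chart $U$. The subvariety $\bP_{\dl_x}$ meets $U$ if and only if $\beta_e\le\dl_x(e)\le\beta_e+1$ for all $e\in E$, that is, if and only if $x\in\Delta$.

Given $x\in\Delta$, call an arc $e\in\E$ \emph{tight} if $\lambda_e(x)=0$. Each edge of $G_x$ carries exactly one tight arc, and the other edges carry none. The subscheme $\bP_{\dl_x}\cap U$ of $U$ is defined by the vanishing of $t$ and of the $y_e$ with $e$ not tight. Finally, let
\[
S_x:=\{D\in M\mid\mu(D)+\langle D,x\rangle=0\}
\]
be the monoid of those $D$ whose minimum on $\Delta$ is attained at $x$.

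\begin{prop}\label{prop:piece}
For each $x\in N_\R$ we have $\fY_0\cap\bP_{\dl_x}=Y_x$ as schemes. If $x\in\Delta$, the ideal $J_x$ of $Y_x\cap U$ in $A/tA$ is spanned by the $q_D$ with $D\notin S_x$, and $Y_x\cap U=\Spec\kappa[S_x]$.
\end{prop}

\begin{proof}
The first assertion can be checked on the charts that meet $\bP_{\dl_x}$, so assume $x\in\Delta$. By Proposition~\ref{prop:ring}, it is enough to restrict the circuit relations to $\bP_{\dl_x}$. Let $C$ be a circuit with $w(C)\ge0$. By \eqref{eq:slack},
\[
\sum_{e\in C^+}\lambda_e(x)=w(C)+\sum_{e\in C^-}\lambda_e(x).
\]
If some arc of $C$ is not tight, this number is positive, and so both sides of \eqref{eq:circuit} vanish on $\bP_{\dl_x}$. The circuits with only tight arcs have weight zero and correspond bijectively to the oriented cycles of $G_x$. Their relations are Equations~\eqref{eq:cycle}. This proves the first assertion.

The ideal $J_x$ is thus spanned by the monomials $y^\eta$ with $\sum_e\eta_e\lambda_e(x)>0$. In $A/tA$, a monomial $y^\eta$ with $\partial\eta=D$ is zero unless $w(\eta)=\mu(D)$. In the latter case it equals $q_D$, and the sum equals $\mu(D)+\langle D,x\rangle$ by \eqref{eq:slack}. Since every $q_D$ is a monomial, $J_x$ is as stated. The quotient has as basis the $q_D$ with $D\in S_x$. These satisfy $q_Dq_{D'}=q_{D+D'}$, because $\mu$ is additive on $S_x$.
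\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:piece}, it remains to show that $\fY_0\cap U$ is reduced and contained in $Y$. If $\Delta$ is empty, so is $\fY_0\cap U$. Otherwise, each $D\in M$ attains its minimum on $\Delta$ at a vertex. Hence the ideals $J_f$ of the vertices $f$ have zero intersection, and
\[
A/tA\hookrightarrow\prod_{f\text{ vertex of }\Delta}\kappa[S_f].
\]
So $\fY_0\cap U$ is reduced, and is the union of the corresponding $Y_f\cap U$. Finally, each vertex $f$ belongs to $\cF$. Indeed, if $W\subsetneq V$ were the vertex set of a component of $G_f$, both points $f\pm\epsilon\chi_W$ would lie in $\Delta$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $f\in\cF$, and consider a chart with $f\in\Delta$. The tight arcs form an orientation of $G_f$. Every orientation occurs for some chart, since we may take $\beta_e=\theta_e(f)$ or $\beta_e=\theta_e(f)-1$ on each edge of $G_f$. The cone spanned by $\Delta-f$ is
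\[
\sigma=\{h\in N_\R\mid dh(e)\ge0\text{ for every tight arc }e\},
\]
so $S_f=\sigma^\vee\cap M$. By Proposition~\ref{prop:tiles}(1), these cones belong to $\Sigma_f$ and include all its maximal cones.

Proposition~\ref{prop:piece} therefore identifies the open sets $Y_f\cap U$, which cover $Y_f$, with open sets $\Spec\kappa[\sigma^\vee\cap M]$ which cover the toric variety of $\Sigma_f$. On the dense torus each identification is the map $c\mapsto c\cdot p_f$, because $y_e(c\cdot p_f)=c^{\partial e}$ for each tight arc $e$. Both schemes are reduced and separated, so the identifications and their inverses glue. The statement about $\bP_G$ is the case $\ell=1$, $\m=0$, $f=0$.
\end{proof}

\begin{cor}\label{cor:product}
For each $x\in N_\R$ we have $Y_x\simeq\prod_Z\bP_Z$, where $Z$ runs through the components of $G_x$. The orbit of $p_x$ is dense in $Y_x$.
\end{cor}

\begin{proof}
Each cycle of $G_x$ lies in a single component. So $Y_x$ is the product of the schemes defined by the cycle equations of the graphs $Z$, and Theorem~\ref{thm:main}(3) applies to each factor. The torus $T$ maps onto the product of the tori of the factors.
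\end{proof}

\section{Mixed toric tilings III: Orbits and gluing}\label{sec:orbits}

We recall the orbits of the toric variety of a polytope \cite[\S\S2.3 and~3.1]{Ful}. For $h\in N$, the one-parameter subgroup $\tau\mapsto\tau^h$ has a limit as $\tau\to0$. The orbit of this limit is the one attached to the face on which $h$ is maximal, and every orbit arises in this way.

Apply this to $Y_f$, for $f\in\cF$. The point $\tau^h\cdot p_f$ has coordinate $\tau^{dh(e)}$ on the line $\bP_{e,\dl_f(e)}$, for each edge $e$ of $G_f$. This coordinate tends to the node of index $\dl_f(e)+\frac12$ if $dh(e)>0$, tends to the node of index $\dl_f(e)-\frac12$ if $dh(e)<0$, and equals $1$ if $dh(e)=0$. Hence
\begin{equation}\label{eq:limit}
\lim_{\tau\to0}\tau^h\cdot p_f=p_{f+\epsilon h}\qquad\text{for all small }\epsilon>0.
\end{equation}
By Proposition~\ref{prop:tiles}(1), the orbit of this point is attached to the face $\Vor(f+\epsilon h)$.

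\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Take $\epsilon=1/n$ in \eqref{eq:limit}, with $n$ large. We see that each orbit of $Y$ contains a point $p_{(nf+h)/n}$. Conversely, $p_x\in Y_x\subseteq Y$ for every $x$, by part~(2). The orbit of $p_x$ lies in the stratum $\bP^*_{\dl_x}$, and $p_x$ depends only on $\dl_x$. So the strata that meet $Y$ are the stated ones, and each contains exactly one orbit of $Y$. That orbit is dense in $Y\cap\bP_{\dl_x}=Y_x$ by Corollary~\ref{cor:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
The lines and nodes $\bP_{e,r}$, for $r\in\frac12\Z$, intersect in the same pattern as the intervals and points $I(r)$. Thus the $\bP_{\dl_x}$ intersect in the same pattern as the $\square_x$, and the first assertion follows from Proposition~\ref{prop:tiles}(2).

Suppose the tiles meet, and let $x:=f+\epsilon(g-f)$ with $\epsilon>0$ small. The same proposition gives
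\[
\bP_{\dl_f}\cap\bP_{\dl_g}=\bP_{\dl_x}\qquad\text{and}\qquad\Vor(f)\cap\Vor(g)=\Vor(x).
\]
The first equality shows that the edges of $G_x$ are those with $\dl_f(e)=\dl_g(e)\in\Z$. Intersecting it with $Y$ and using part~(2), we find that the three intersections in the statement are all equal to $Y_x$. By Corollary~\ref{cor:product}, $Y_x$ is the required product, and it is the closure of the orbit of $p_x$. By \eqref{eq:limit} with $h=g-f$, this is the orbit of $Y_f$ attached to the face $\Vor(x)$. Exchanging $f$ and $g$ gives the same conclusion in $Y_g$.
\end{proof}

\end{document}
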